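\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\plug}[1]{\langle #1\rangle}

\title{Using games and registers to eliminate\\ the category quantifier over infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The category quantifier $\forall^*X$ says that a property holds for all sets $X$ outside a meagre family. Does monadic second-order logic (MSO) over the infinite binary tree remain decidable when this quantifier is added? Mio, Skrzypczak and Michalewski eliminated the quantifier in front of properties recognised by game automata, and left the general case open.

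We show that it can always be eliminated, effectively, even when category is taken relative to an MSO-definable subspace. The proof uses a game whose registers resemble those in the priority transduction games of Idir and Lehtinen. The players build the quantified set in finite blocks, while registers hold back the priorities of the acceptance game until the next block has been started.

The same game shows that every level of the alternating index hierarchy with at least two priorities is closed under the category quantifiers. It also shows that, outside a meagre set, every tree accepted by a nondeterministic automaton with $n$ states has a run with an attractor decomposition of width at most $n$. Finally, deciding whether the language of such an automaton is meagre, or comeagre, is \textsc{ExpTime}-complete.
\end{abstract}

\section{Introduction}

Rabin's theorem~\cite{Rab69} states that MSO is decidable over the infinite binary tree. It underlies many decision procedures in logic and verification, and much work has gone into finding out which quantifiers can be added to it. The most natural candidates say that a property holds for \emph{many} sets, in one of the three classical senses: cardinality, measure or Baire category.

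The first two cases are settled. B\'ar\'any, Kaiser and Rabinovich~\cite{BKR10} proved that the cardinality quantifiers can be eliminated. The quantifier ``for almost all sets'' makes the logic undecidable, already over words~\cite{MSM18}. Over trees, even ``for almost all branches'' does so~\cite{Ber19,BKS19}, although the measure of a regular tree language is computable~\cite{NPS23}. The unbounding quantifier~\cite{BPT16} and the recent index quantifiers~\cite{KNPS26} also lead to undecidability over trees.

The third case was introduced by Michalewski and Mio~\cite{MM15}. The formula $\forall^*X.\varphi$ holds if the sets $X$ that satisfy $\varphi$ form a comeagre subset of the Cantor space of all sets of nodes. Dually, $\exists^*X.\varphi$ holds if they form a non-meagre subset. Elimination of these quantifiers over trees was announced in~\cite{MM15}. The journal version, with Skrzypczak~\cite{MSM18}, establishes it only when $\varphi$ is recognised by a \emph{game automaton}, a restricted model that does not capture all regular tree languages. It also treats words, and the quantifier ``for comeagre many branches''. For the full logic MSO$+\forall^*$ over trees, it leaves elimination and decidability open. To our knowledge, no algorithm was known even for deciding whether a given regular tree language is comeagre. Computing its measure does not help: over three letters, the trees with infinitely many $a$'s on every branch form a comeagre set of measure zero.

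In this article we solve the problem, using a game whose registers resemble those that Idir and Lehtinen~\cite{IL25} use for the nondeterministic index problem. We go through the main notions in turn and state our results along the way.

\paragraph*{Registers and the category game.}
In the priority transduction game of~\cite{IL25}, which builds on Lehtinen's register game~\cite{Leh18}, the acceptance game of an automaton is observed through registers. A register records the largest priority since it was last read, and Eve may put off reading it for a finite but unbounded time. The resulting game is again described by an automaton, whose index is the range of the outputs.

Category is governed by the Banach--Mazur game, in which two players build a set by finite but unbounded extensions. Interleaving this game with another one is a classical device, found in Kechris's game formula~\cite{Kec78} and in the constructions of~\cite{MM15,MSM18}. The difficulty is that a good move in the acceptance game may depend on labels far below the current node. The players must therefore build the tree ahead of the play, and an automaton cannot store what they have built.

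We let the acceptance game cross a whole finite block at once, and keep only the states and register contents with which it may leave the block. Eve then has to start the next block before she learns which of these registers is read. This delay of one round replaces the unbounded lookahead. The argument also works inside any definable subspace, which gives more than was asked in~\cite{MSM18}.

\begin{restatable}{theorem}{thmelim}\label{thm:elim}
Given MSO formulas $\varphi(\bar X,\bar Y)$ and $\psi(\bar X,\bar Y)$, one can compute an MSO formula $\theta(\bar Y)$ such that, for every tuple $\bar Y$ of sets of nodes, the following are equivalent:
\begin{itemize}
\item $\theta(\bar Y)$ holds.
\item $\{\bar X\mid \varphi(\bar X,\bar Y)\wedge\psi(\bar X,\bar Y)\}$ is comeagre in the space $\{\bar X\mid\psi(\bar X,\bar Y)\}$.
\end{itemize}
In particular, over the binary tree, MSO$+\forall^*$ is effectively equivalent to MSO and is decidable.
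\end{restatable}

\paragraph*{The index of the quantified language.}
By theorems of Montgomery and Novikov, the Borel sets and the analytic sets are closed under the category quantifiers (see~\cite{Kec95}). We prove a counterpart for automata. For a language $L$ of pairs of trees, write $L_s=\{t\mid(s,t)\in L\}$ and
\[
\exists^*L=\{s\mid L_s\text{ is not meagre}\},\qquad
\forall^*L=\{s\mid L_s\text{ is comeagre}\}.
\]
As in~\cite{IL25}, a minimal odd priority pays for finite waiting. Our game never outputs this priority, which leaves it free for that purpose.

\begin{restatable}{theorem}{thmindex}\label{thm:index}
Let $J$ be an index with at least two priorities. Given an alternating automaton of index $J$ for $L$, one can compute alternating automata of index $J$ for $\exists^*L$ and $\forall^*L$. Moreover, if $L$ is definable in weak MSO, then so are $\exists^*L$ and $\forall^*L$.
\end{restatable}

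\paragraph*{Attractor decompositions.}
An attractor decomposition describes why a run is accepting, while ignoring finite delays. Idir and Lehtinen show that the language of a guidable automaton is B\"uchi-recognisable exactly when its trees have runs with decompositions of uniformly bounded width~\cite{IL25}. Such a bound therefore fails in general. We show that it holds for every nondeterministic automaton once a meagre set is discarded.

\begin{restatable}{theorem}{thmwidth}\label{thm:width}
Let $\A$ be a nondeterministic automaton with $n$ states and priorities in $[1,k]$. There is a nondeterministic B\"uchi automaton $\A'$ with at most $n(n+1)k$ states such that:
\begin{itemize}
\item $\Lang(\A')\subseteq\Lang(\A)$, and $\Lang(\A)\setminus\Lang(\A')$ is meagre.
\item Every tree in $\Lang(\A')$ has an accepting run of $\A$ with an attractor decomposition of width at most $n$.
\end{itemize}
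\end{restatable}

The reason is that, without parameters, our game reduces to one with only $n$ positions. Solving that game gives an optimal algorithm.

\begin{restatable}{theorem}{thmcomplexity}\label{thm:complexity}
Given a nondeterministic parity tree automaton, it is \textsc{ExpTime}-complete to decide whether its language is meagre, and likewise whether it is comeagre.
\end{restatable}

What we take from~\cite{IL25} is the use of attractor decompositions in Theorem~\ref{thm:width}. We need neither their counters nor guidability. Playing in finite blocks to handle lookahead is also familiar from delay games on words~\cite{HKT12}.

\section{Preliminaries}

An \emph{index} is an interval $[i,j]$ of natural numbers, called \emph{priorities}. An infinite sequence of priorities is \emph{accepting} if its limit superior is even. Adding $2$ to all priorities changes nothing, so unless stated otherwise automata have priorities in $[1,k]$, with $k\geq2$.

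\subsection{Parity games}

Our games are played by Eve and Adam in \emph{rounds}. A round starts in a \emph{position} and consists of a bounded number of moves. A player who cannot move loses. Otherwise the round produces an \emph{output} in $[2,k]$ and a new position. Eve wins an infinite play if its sequence of outputs is accepting. A strategy is \emph{positional} if it depends only on the current position and the moves of the current round.

For sets of positions $X_2,\dots,X_k$, let $\Phi(X_2,\dots,X_k)$ be the set of positions from which Eve can ensure, in one round, that either Adam gets stuck or the round ends with some output $c$ in a position of $X_c$.

\begin{fact}[\cite{EJ91,Wal02}]\label{fact:games}
Every position is won by one of the players, and each player has a positional strategy that wins from all of their winning positions. Eve's winning region is
\begin{equation}\label{eq:fix}
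W=\eta_kX_k\ldots\eta_3X_3.\,\eta_2X_2.\ \Phi(X_2,\dots,X_k),
\end{equation}
where $\eta_c$ is the greatest fixpoint $\nu$ for even $c$ and the least fixpoint $\mu$ for odd $c$.
\end{fact}

This is usually stated for rounds of one move. To obtain the form above, put the output on the last move of each round and priority $1$ on the other moves. The additional innermost fixpoint is then backward induction within a round.

\subsection{Trees and automata}

The \emph{nodes} are the words in $\{0,1\}^*$. For a finite alphabet $\Lambda$, a \emph{$\Lambda$-tree} is a map from nodes to $\Lambda$, and $\Tr_\Lambda$ is the set of these trees. Tuples of sets of nodes are identified with trees in the usual way.

An \emph{alternating automaton} $\A$ has a finite set $Q$ of states, an initial state $q_0$, and a non-empty set $\Delta(q,a)$ of \emph{transitions} for each state $q$ and letter $a$. A transition is a non-empty subset of $\{0,1\}\times[1,k]\times Q$. The \emph{acceptance game} on a tree $t$ is played on pairs $(v,q)$ of a node and a state. Eve picks $e\in\Delta(q,t(v))$, Adam picks $(d,c,q')\in e$, and the play moves to $(vd,q')$ with priority $c$. This parity game is positionally determined as well. The language $\Lang(\A)$ consists of the trees on which Eve wins from $(\varepsilon,q_0)$.

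The automaton is \emph{nondeterministic} if every transition has exactly one element for each direction $d$. A strategy of Eve is then called a \emph{run}. It labels the nodes with states and the edges with priorities. A \emph{B\"uchi} automaton has index $[1,2]$. MSO, alternating automata and nondeterministic automata are effectively equivalent~\cite{Rab69,MS95}. Exchanging the players complements an alternating automaton and shifts its index by one.

\subsection{Prefixes and Baire category}

A subset of a topological space is \emph{nowhere dense} if its closure has empty interior. It is \emph{meagre} if it is a countable union of nowhere dense sets, and \emph{comeagre} if its complement is meagre. We use the following standard facts~\cite{Kec95}.
\begin{itemize}
\item[(T1)] A set that is meagre in a subspace is meagre in the whole space. For subsets of a dense subspace, the converse also holds.
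\item[(T2)] In a finite product of spaces, a product of sets is meagre if one factor is meagre. Hence it is comeagre if all factors are comeagre.
\item[(T3)] A non-empty open subset of a compact metric space is not meagre.
\end{itemize}

From now on, automata read pairs $(s,t)\in\Tr_\Sigma\times\Tr_\Gamma$. The tree $t$ is quantified. The tree $s$ is a \emph{parameter}, which we fix and mostly omit from the notation.

For a node $v$, let $T_v$ be the compact metrisable space of maps $v\{0,1\}^*\to\Gamma$. We write $t|u$ for the restriction of $t$ to $u\{0,1\}^*$. A \emph{prefix} $p$ at $v$ is a $\Gamma$-labelling of a finite, possibly empty, subset of $v\{0,1\}^*$ that contains the parent of each of its elements other than $v$. Its \emph{ports} are the minimal nodes of $v\{0,1\}^*$ outside its domain. We write $p'\supseteq p$ if $p'$ extends $p$. The sets $[p]=\{t\in T_v\mid t\text{ extends }p\}$ are clopen and form a countable base of $T_v$. Given a set $Y_u\subseteq T_u$ for each port $u$, let
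\[
p\plug{Y_u}=\{t\in[p]\mid t|u\in Y_u\text{ for every port }u\}.
\]
This set is homeomorphic to the finite product of the $Y_u$.

A \emph{partial run} $\rho$ of $\A$ on $p$ from a state $q$ picks a transition $\rho(w,q')\in\Delta(q',(s(w),p(w)))$ for every $w$ in the domain of $p$ and every state $q'$. Its \emph{register sets} are defined by $R_\rho(v)=\{(q,1)\}$ and
\begin{equation}\label{eq:reg}
R_\rho(wd)=\{(q'',\max(c,c'))\mid (q',c)\in R_\rho(w),\ (d,c',q'')\in\rho(w,q')\}.
\end{equation}
Thus, for $u\neq v$, we have $(q',c)\in R_\rho(u)$ exactly when some play consistent with $\rho$ leads from $(v,q)$ to $(u,q')$ with largest priority $c$. For nondeterministic automata, register sets are singletons.

Let $L_\A(v,q)$ be the set of $t\in T_v$ such that Eve wins the acceptance game on $(s|v,t)$ from $(v,q)$. For $R\subseteq Q\times[1,k]$, let $L_\A(v,R)$ be the intersection of the sets $L_\A(v,q)$ with $(q,c)\in R$. For $R=\emptyset$ this is $T_v$. By positional determinacy, and since acceptance ignores finite initial segments,
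\begin{equation}\label{eq:split}
L_\A(v,q)\cap[p]=\bigcup_\rho p\plug{L_\A(u,R_\rho(u))},
\end{equation}
where $\rho$ ranges over the finitely many partial runs on $p$ from $q$.

\section{Game characterisation of meagreness}\label{sec:game}

In this section we define the category game, show that it characterises meagreness, and deduce Theorem~\ref{thm:elim}. We fix an alternating automaton $\A$, which describes the property, and a nondeterministic automaton $\B$, which describes the ambient space.

\subsection{Cells and boxes}

The game relies on different subtrees being independent. This can fail in a subspace, for instance in the space of trees whose siblings carry equal labels. We first show that independence can be restored locally, using finitely many kinds of subspaces.

For a state $r$ of $\B$, let $K(v,r)$ be the closure of $L_\B(v,r)$ in $T_v$. Closure commutes with finite unions and products, so~\eqref{eq:split} gives
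\begin{equation}\label{eq:closed}
K(v,r)\cap[p]=\bigcup_\rho p\plug{K(u,r^\rho_u)}.
\end{equation}
Here $\rho$ ranges over the partial runs of $\B$ on $p$ from $r$, and $r^\rho_u$ is the state reached at the port $u$.

A \emph{cell} at $v$ is a non-empty set $F=K(v,r)\cap\Int Z$, where $Z$ is a Boolean combination of the sets $K(v,r')$ and $\Int$ is the interior in $T_v$. A cell comes with its \emph{name}, which consists of $r$ and the Boolean function defining $Z$. The set of names is finite and depends on neither $v$ nor $s$.

A \emph{box} of $F$ consists of a prefix $p$ at $v$ and a cell $F_u$ at each port $u$, such that $p\plug{F_u}$ is a subset of $F$ that is open in $F$. We also use the word for the non-empty set $p\plug{F_u}$. The box is \emph{$m$-deep} if all its ports are at distance at least $m$ from $v$. A cell has countably many boxes.

In the \emph{absolute case}, $\B$ is a one-state automaton that accepts everything. The only cell at $v$ is then $T_v$, and its boxes are the sets $[p]$. This case suffices for MSO$+\forall^*$, and the next lemma is trivial for it.

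\begin{lemma}\label{lem:boxes}
For every cell $F$ and every $m$, the union of the $m$-deep boxes of $F$ is open and dense in $F$.
\end{lemma}

\begin{proof}
Openness holds by definition. Let $F=K(v,r)\cap\Int Z$, and let $U$ be a non-empty open subset of $F$. Then $U$ is open in $K(v,r)$. Choose a prefix $p$, with all ports at distance at least $m$ from $v$, such that $\emptyset\neq K(v,r)\cap[p]\subseteq U$.

By~\eqref{eq:closed}, this set is a finite union of closed products. One of them, say $P=p\plug{K(u,r_u)}$, has non-empty interior in $K(v,r)$. So there are open sets $O_u\subseteq T_u$ with
\[
\emptyset\neq K(v,r)\cap p\plug{O_u}\subseteq P.
\]
Call two elements of $T_u$ equivalent if they belong to the same sets $K(u,r')$. Let $Z_u$ be the union of the equivalence classes that meet $O_u$. By~\eqref{eq:closed}, whether a tree $t\in[p]$ belongs to $K(v,r)$ depends only on the classes of the trees $t|u$. The same holds for $P$. Hence $K(v,r)\cap p\plug{Z_u}\subseteq P$. Since also $P\subseteq K(v,r)$, we obtain
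\[
p\plug{K(u,r_u)\cap\Int Z_u}=K(v,r)\cap p\plug{\Int Z_u}.
\]
The right-hand side is open in $K(v,r)$ and contained in $U$. It is non-empty because $O_u\subseteq\Int Z_u$. The left-hand side is therefore an $m$-deep box of $F$ inside $U$.
\end{proof}

The next lemma lets us assume that the subtrees of a generic tree are generic.

\begin{lemma}\label{lem:generic}
Suppose that a comeagre subset $D(v,F)$ of $F$ is given for every node $v$ and every cell $F$ at $v$. There are sets $\Gen(v,F)\subseteq D(v,F)$, comeagre in $F$, with the following property. If $t\in\Gen(v,F)$ lies in a box $p\plug{F_u}$ of $F$, then $t|u\in\Gen(u,F_u)$ for every port $u$.
\end{lemma}

\begin{proof}
Let $D_0=D$. Obtain $D_{i+1}(v,F)$ from $D_i(v,F)$ by removing, for every box $C=p\plug{F_u}$ of $F$ and every port $u$, the set $\{t\in C\mid t|u\notin D_i(u,F_u)\}$. By induction and (T2), each of these countably many sets is meagre in $C$, hence in $F$ by (T1). The sets $\Gen(v,F)=\bigcap_iD_i(v,F)$ are as required.
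\end{proof}

\subsection{The category game}

A position of the \emph{category game} is a triple $x=(v,F,R)$, where $v$ is a node, $F$ is a cell at $v$ and $R\subseteq Q\times[1,k]$. In this position, Eve claims that
\[
L(x)=F\cap L_\A(v,R)
\]
is not meagre in $F$. She supports the claim by naming an open set in which $L(x)$ is supposed to be comeagre. Adam challenges one state on a smaller open set, and Eve answers with a finite piece of a strategy for the acceptance game.

Formally, a round from $(v,F,R)$ proceeds as follows.
\begin{enumerate}
\item Eve picks a prefix $p$ at $v$ with $F\cap[p]\neq\emptyset$.
\item Adam picks a pair $(q,c)\in R$ and a prefix $p'\supseteq p$ with $F\cap[p']\neq\emptyset$.
\item Eve picks a box $p''\plug{F_u}$ of $F$ with $p''\supseteq p'$, and a partial run $\rho$ of $\A$ on $p''$ from $q$, such that $R_\rho(u)\subseteq Q\times[2,k]$ for every port $u$.
\item Adam picks a port $u$ of $p''$.
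\end{enumerate}
The output is $\max(c,2)$ and the new position is $(u,F_u,R_\rho(u))$.

The condition in step~3 forces $p''$ to be non-empty. It also ensures that the output is $c$ in every round after the first. Note that Eve picks $p$ before Adam picks $(q,c)$, so a single open set has to serve all the states in $R$.

\begin{proposition}\label{prop:game}
If Eve wins from $x=(v,F,R)$, then $L(x)$ contains a comeagre subset of some non-empty open subset of $F$. If Adam wins from $x$, then $L(x)$ is meagre in $F$. Hence Eve wins from $x$ if and only if $L(x)$ is not meagre in $F$.
\end{proposition}

The last sentence follows from the first two by determinacy, (T1) and (T3), since a cell is open in a compact set $K(v,r)$. We prove the first two in turn.

\subsubsection*{From Eve's strategies to comeagre sets}

Let $W$ be Eve's winning region, and let $\sigma$ be a positional strategy that wins from all of $W$. For $x=(v,F,R)\in W$, let $U(x)=F\cap[p]$, where $p$ is the move of $\sigma$ in step~1.

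\begin{lemma}\label{lem:eve}
For every $x\in W$, the set $L(x)\cap U(x)$ is comeagre in $U(x)$.
\end{lemma}

\begin{proof}
Let $x=(v,F,R)\in W$ and $(q,c)\in R$. For each prefix $p'$ that Adam may play together with $(q,c)$, the strategy $\sigma$ answers with a box $p''\plug{F_u}$ and a partial run $\rho$. All the positions $x_u=(u,F_u,R_\rho(u))$ are in $W$. Call $p''\plug{U(x_u)}$ the \emph{target} of $p'$. The target is non-empty and contained in $F\cap[p']$. It is open in the box, and hence in $F$. So the union $O(x,q,c)$ of all targets is open and dense in $U(x)$.

Let $D(v,F)$ be obtained from $F$ by removing the nowhere dense sets $U(x)\setminus O(x,q,c)$, for all $x=(v,F,R)\in W$ and $(q,c)\in R$. Let $\Gen$ be given by Lemma~\ref{lem:generic}. It suffices to show that $U(x)\cap\Gen(v,F)\subseteq L(x)$.

Take $t$ in this intersection and $(q,c)\in R$. We describe a strategy for Eve in the acceptance game from $(v,q)$. It works in phases. At the start of phase $i$, the play is in some pair $(v_i,q_i)$, and Eve remembers a position $x_i=(v_i,F_i,R_i)\in W$ and a priority $c_i$ such that
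\[
(q_i,c_i)\in R_i\qquad\text{and}\qquad t|v_i\in U(x_i)\cap\Gen(v_i,F_i).
\]
The first phase starts with $x$ and $(q,c)$.

The invariant gives $t|v_i\in O(x_i,q_i,c_i)$. Eve chooses some $p'$ whose target contains $t|v_i$, and takes the answer $p''\plug{F_u}$, $\rho$ of $\sigma$. As $t|v_i$ extends $p''$, she can follow $\rho$ until the play reaches a port $v_{i+1}$, in some state $q_{i+1}$. Let $c_{i+1}$ be the largest priority seen during the phase, and let $x_{i+1}$ be the position that results from Adam choosing this port. Then $(q_{i+1},c_{i+1})\in R_{i+1}$ by~\eqref{eq:reg}. Moreover, $t|v_{i+1}$ lies in $U(x_{i+1})$ by the choice of $p'$, and in $\Gen(v_{i+1},F_{i+1})$ by Lemma~\ref{lem:generic}. So the invariant is preserved.

The positions $x_i$, with these moves, form a play of the category game consistent with $\sigma$. Hence $(c_i)_i$ is accepting. The phases are finite and non-empty, so the play of the acceptance game has the same limit superior, and Eve wins it.
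\end{proof}

\subsubsection*{From Adam's strategies to meagre sets}

\begin{lemma}\label{lem:adam}
If $x=(v,F,R)\notin W$, then $L(x)$ is meagre in $F$.
\end{lemma}

\begin{proof}
Let $\tau$ be a positional strategy for Adam that wins from all positions outside $W$. In such a position $y=(v',F',R')$, it answers each legal prefix $p$ with a pair from $R'$ and a prefix $p'\supseteq p$. The union $O(y)$ of the resulting sets $F'\cap[p']$ is open and dense in $F'$.

Let $D(v',F')$ be the set of trees that lie in $O(y)$ for all $y=(v',F',R')\notin W$, and that lie in an $m$-deep box of $F'$ for every $m$. It is comeagre in $F'$ by Lemma~\ref{lem:boxes}. Let $\Gen$ be given by Lemma~\ref{lem:generic}. We show that $L(x)\cap\Gen(v,F)$ is empty.

Suppose that it contains a tree $t$. Fix a positional strategy $\pi$ for Eve in the acceptance game that wins from $(v,q)$ for all $(q,c)\in R$. We build a play from $x$ consistent with $\tau$, whose positions $x_i=(v_i,F_i,R_i)$ satisfy
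\[
t|v_i\in\Gen(v_i,F_i),\qquad\text{and $\pi$ wins from $(v_i,q)$ for all $(q,c)\in R_i$.}
\]
All these positions are outside $W$, as the play is consistent with $\tau$.

Since $t|v_i\in O(x_i)$, Eve can play a prefix to which $\tau$ answers with some $(q_i,c_i)\in R_i$ and some $p'$ such that $t|v_i\in[p']$. Every play from $(v_i,q_i)$ consistent with $\pi$ is accepting, so it contains a priority other than $1$. By K\"onig's lemma, there is an $m$ such that this always happens within $m$ steps. We take $m$ also larger than the distance from $v_i$ to every node of $p'$.

In step~3, Eve plays an $m$-deep box of $F_i$ that contains $t|v_i$, together with the restriction of $\pi$ to its prefix. This move is legal by the choice of $m$. Then $\tau$ picks a port $v_{i+1}$. The first part of the invariant is preserved by Lemma~\ref{lem:generic}. The second is preserved because each $(v_{i+1},q)$ with $(q,c)\in R_{i+1}$ is reached from $(v_i,q_i)$ by a play consistent with $\pi$.

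The resulting play is infinite and won by Adam, so $(c_i)_i$ is not accepting. On the other hand, $(q_{i+1},c_{i+1})\in R_{i+1}$ is witnessed by a path from $(v_i,q_i)$ to $(v_{i+1},q_{i+1})$ that is consistent with $\pi$ and has largest priority $c_{i+1}$. The concatenation of these paths is a play that is consistent with $\pi$, starts in a pair from which $\pi$ wins, and is not accepting. This is a contradiction.
\end{proof}

This proves Proposition~\ref{prop:game}.

\subsection{Defining the winner}

The prefixes that a strategy plays from different nodes overlap, so we do not try to encode strategies by sets of nodes. We use the fixpoint formula, for which it is enough to describe one round.

\thmelim*

\begin{proof}
Let $t$ encode $\bar X$ and let $s$ encode $\bar Y$. Take $\A$ for $\psi\wedge\neg\varphi$, and $\B$, with initial state $r_0$, for $\psi$. We must express that $L_\A(\varepsilon,q_0)$ is meagre in $L_\B(\varepsilon,r_0)$. This is true if the latter set is empty. Otherwise, by (T1), it is equivalent to being meagre in the cell $K(\varepsilon,r_0)$. By Proposition~\ref{prop:game}, this means that
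\[
(\varepsilon,K(\varepsilon,r_0),\{(q_0,1)\})\notin W.
\]
It remains to define $W$ in MSO, uniformly in $s$.

A set of positions is a finite tuple of sets of nodes, with one set for each cell name and each register set. Prefixes, assignments of cell names to ports, and partial runs with their register sets are labellings of finitely many nodes by fixed finite sets. So MSO can quantify over all of these.

The relation $t\in L_\B(v,r)$ is definable. So is $t\in K(v,r)$, which says that every prefix of $t$ extends to a tree in $L_\B(v,r)$. So is $t\in\Int Z$, which says that $[p]\subseteq Z$ for some prefix $p$ of $t$. Hence membership in the set with a given name, and non-emptiness of that set, are definable. Finally, given cells $F_u$, the set $C=p\plug{F_u}$ is a box of $F$ if and only if $C\subseteq F$ and every $t\in C$ has a prefix $\tilde p$ with $F\cap[\tilde p]\subseteq C$.

The legality of each of the four steps is therefore definable, and so is the monotone operator $\Phi$. Least and greatest fixpoints of definable monotone operators on tuples of sets are definable, by the Knaster--Tarski theorem. Thus~\eqref{eq:fix} yields a formula for $W$. All these constructions are effective.

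For the last claim of the theorem, take $\psi$ to be true and eliminate the quantifiers $\forall^*$ from the inside out, treating free first-order variables as singletons. Then apply Rabin's theorem.
\end{proof}

\begin{remark}
If $\psi(X)$ says that $X$ is a branch, we recover the elimination of the path-category quantifier from~\cite{MSM18}. Since Theorem~\ref{thm:elim} allows parameters, every labelled tree with a decidable MSO theory has a decidable MSO$+\forall^*$ theory. So does $(\mathbb Q,<)$, which is isomorphic to the infix order on nodes.
\end{remark}

\section{Preservation of the index}\label{sec:index}

In the rest of the article we are in the absolute case, and we write positions as $(v,R)$. We show that~\eqref{eq:fix} can be turned into an automaton without adding priorities.

We first describe comeagreness in terms of the game. Let $L=\Lang(\A)$. Call a prefix $p$ at the root \emph{promising} if it has a partial run $\rho$ from $q_0$ such that $(u,R_\rho(u))\in W$ for all ports $u$.

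\begin{lemma}\label{lem:promising}
If $p$ is not promising, then $L_s\cap[p]$ is meagre. Moreover, $L_s$ is comeagre if and only if all prefixes at the root are promising.
\end{lemma}

\begin{proof}
If $p$ is not promising, then every product in~\eqref{eq:split} has a meagre factor, by Lemma~\ref{lem:adam}. So $L_s\cap[p]$ is meagre, and $L_s$ is not comeagre by (T3). If $p$ is promising, then by Lemma~\ref{lem:eve}, \eqref{eq:split} and (T2), $L_s$ is comeagre in $[p']$ for some $p'\supseteq p$. If this holds for every $p$, then these countably many sets $[p']$ have a dense union, and $L_s$ is comeagre.
\end{proof}

We use \emph{expressions} of the modal $\mu$-calculus over $s$. They are built from constants, tests for letters of $\Sigma$, set variables, $\wedge$, $\vee$, the modalities $\bigcirc_0$ and $\bigcirc_1$ for the two children, and simultaneous fixpoints. An expression is \emph{alternation-free} if it is obtained by capture-free substitutions from expressions that each use only one kind of fixpoint.

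\begin{fact}[see~\cite{AN01}]\label{fact:mu}
Let $\M_2,\M_3,\M_4,\dots$ be the levels $\Pi_2,\Sigma_3,\Pi_4,\dots$ of the fixpoint alternation hierarchy. They form an increasing chain, and $\M_2$ contains the alternation-free expressions. The class $\M_k$ is closed under substitution and under simultaneous fixpoints of kind $\eta_k$. Closed expressions in $\M_k$ translate effectively into alternating automata of index $[1,k]$.
\end{fact}

To express $\Phi$, we need to quantify over prefixes. A \emph{prefix automaton} has a finite set $Z$ of states. Each state $z$ has a positive Boolean formula $\delta(z,a,b)$ over $\{0,1\}\times Z$ for each $(a,b)\in\Sigma\times\Gamma$, and an alternation-free \emph{port expression} $\chi_z$, possibly with free variables. Given $s$ and a valuation of these variables, acceptance of a prefix $p$ at $v$ from $z$ is defined by induction.
\begin{itemize}
\item The empty prefix is accepted if $\chi_z$ holds at $v$.
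\item A non-empty prefix is accepted if $\delta(z,s(v),p(v))$ is true when each $(d,z')$ is read as ``the restriction of $p$ to the subtree at $vd$ is accepted from $z'$''.
\end{itemize}
A property of prefixes is \emph{simple} if it is acceptance from some state of a prefix automaton. In that case, the nodes at which the empty prefix has the property are defined by an alternation-free expression. For a property $P$, let $\Diamond P$ hold of $p$ if some $p'\supseteq p$ satisfies $P$, and let $\Box P$ hold of $p$ if all $p'\supseteq p$ do.

\begin{restatable}{lemma}{lemsimple}\label{lem:simple}
Simple properties are effectively closed under finite conjunction, $\Diamond$ and $\Box$.
\end{restatable}

The proof is a subset construction, given in the appendix.

\thmindex*

\begin{proof}
Suppose first that $\min J$ is odd, so that we may assume $J=[1,k]$ with $k\geq2$. Represent each set of positions $X_c$ by the variables $X_{c,R}=\{v\mid(v,R)\in X_c\}$.

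For a pair $(q,c)$, let $P_{q,c}$ be the property of having a partial run $\rho$ from $q$ such that every port $u$ satisfies $R_\rho(u)\subseteq Q\times[2,k]$ and $u\in X_{\max(c,2),R_\rho(u)}$. This property is simple. The states of its prefix automaton are the register sets, starting from $\{(q,1)\}$. Its transition formulas are disjunctions, over the choices of $\rho$ at the current node, of the conjunction of the two updates~\eqref{eq:reg}. The port expression of $R$ is $X_{\max(c,2),R}$ if $R\subseteq Q\times[2,k]$, and false otherwise.

By the rules of the game, $(v,R)\in\Phi(X_2,\dots,X_k)$ if and only if the empty prefix at $v$ satisfies
\[
\Diamond\bigwedge_{(q,c)\in R}\Box\,\Diamond P_{q,c}.
\]
By Lemma~\ref{lem:simple}, $\Phi$ is given by alternation-free expressions. By Fact~\ref{fact:mu}, $\nu X_2.\Phi$ is in $\M_2$. Applying the remaining fixpoints of~\eqref{eq:fix} one by one, we find that each set $W_R=\{v\mid(v,R)\in W\}$ is defined by a closed expression in $\M_k$. By Proposition~\ref{prop:game}, the expression for $R=\{(q_0,1)\}$ defines $\exists^*L$.

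If the sets $W_R$ are treated as variables, then being promising is simple, by the same construction. By Lemmas~\ref{lem:promising} and~\ref{lem:simple}, $\forall^*L$ is defined by an alternation-free expression in the $W_R$. Substituting their definitions gives an expression in $\M_k$.

If $\min J$ is even, then the complement $\overline L$ has index $J+1$, whose minimum is odd. We conclude by the identities $\exists^*L=\overline{\forall^*\overline L}$ and $\forall^*L=\overline{\exists^*\overline L}$.

Finally, a language is definable in weak MSO if and only if it has alternating automata of both indices $[1,2]$ and $[0,1]$~\cite{Rab70,AN01}. Both indices are preserved.
\end{proof}

\section{Generic runs via attractor decompositions}\label{sec:width}

We now assume that there is no parameter, that is, $\Sigma$ has one letter, and that $\A$ is nondeterministic with $n$ states.

\subsection{The reduced game}

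Register sets are now singletons, and the moves available in a position $(v,\{(q,c)\})$ depend only on $q$, up to translation. So we can consider the \emph{reduced game}, whose positions are the states. A round from $q$ consists of the same four steps. If it ends in a port $u$ with $R_\rho(u)=\{(q',c')\}$, then the output is $c'$ and the new position is $q'$.

The category game differs from this only by recording the node and by producing each output one round later. Let $W_0\subseteq Q$ be Eve's winning region in the reduced game. Then $(v,\{(q,c)\})\in W$ if and only if $q\in W_0$. Positional winning strategies in the reduced game induce positional winning strategies in the category game.

Fix such a strategy $\sigma$ for Eve. Let $E\subseteq W_0\times[2,k]\times W_0$ consist of the triples $(q,c,q')$ such that some round from $q$ consistent with $\sigma$ ends in $q'$ with output $c$. We view $E$ as a finite graph with priorities on its edges. Since $\sigma$ is positional and winning, every infinite path in $E$ is accepting.

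\subsection{From the reduced game to attractor decompositions}

We recall attractor decompositions from~\cite{IL25}, in the case of finite width. Let $G$ be a graph without dead ends, with edge priorities in $[1,h]$ for an even $h$. The \emph{attractor} of a set of vertices or edges is the set of vertices from which every infinite path meets that set. Let $H$ be the set of edges of priority $h$, and let $A_0$ be its attractor. An \emph{attractor decomposition of level $h$} consists of $H$, $A_0$ and triples $(S_i,A_i,D_i)_{1\leq i\leq\ell}$ such that $A_0,\dots,A_\ell$ cover all vertices and the following holds. Let $G_i$ be obtained from $G$ by deleting $H$ and $A_0,\dots,A_{i-1}$. Then:
\begin{itemize}
\item $S_i$ is a non-empty set of vertices of $G_i$, closed under successors in $G_i$, and the subgraph of $G_i$ that it induces has priorities at most $h-2$;
\item $D_i$ is an attractor decomposition of level $h-2$ of this subgraph;
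\item $A_i$ is the attractor of $S_i$ in $G_i$.
\end{itemize}
At level $2$ we have $\ell=0$. The \emph{width} is at most $n$ if $\ell\leq n$ here and in all nested decompositions.

Say that a run \emph{follows $E$} if it has a set of \emph{cut nodes} with two properties. First, every branch contains infinitely many cut nodes. Second, whenever $u$ and $u'$ are consecutive cut nodes on a branch, with states $q$ and $q'$ and largest priority $c$ between them, we have $(q,c,q')\in E$. We call the path from $u$ to $u'$ a \emph{segment}.

\begin{lemma}\label{lem:width}
A run that follows $E$ is accepting and has an attractor decomposition of width at most $n$.
\end{lemma}

\begin{proof}
The segments of a branch give an infinite path in $E$ with the same limit superior, so the run is accepting. We show by induction on even $h$ that every subgraph $G$ of the run, without dead ends and with priorities at most $h$, has a decomposition of level $h$ and width at most $n$.

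We use the greedy construction from~\cite{IL25}. As long as $G_i$ is non-empty, let $S_i$ be the set of its vertices from which no edge of priority $h-1$ is reachable in $G_i$, and let $A_i$ be the attractor of $S_i$ in $G_i$. No $G_i$ has a dead end, because an infinite path that avoids a set also avoids its attractor. The set $S_i$ is non-empty, as otherwise $G_i$ would contain a path with limit superior $h-1$. For $h=2$, the graph $G_1$ has only priority $1$, so it is empty and we are done. For $h>2$, the induction hypothesis provides $D_i$. It remains to show that the construction stops after at most $n$ steps.

Define the \emph{rank} of a cut node $u$ of $G_1$ as the largest number of segments containing priority $h-1$ on a path from $u$ in $G_1$. The rank is at most $n-1$. Indeed, given $n$ such segments, two of the $n+1$ states found at their starts and at the end of the last one are equal. This gives a cycle in $E$ whose largest priority is the odd number $h-1$, which is impossible.

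We claim that all cut nodes of $G_i$ have rank at least $i-1$. This is clear for $i=1$. A cut node $u$ of $G_{i+1}$ is not in $S_i$, so some path from $u$ in $G_i$ crosses an edge of priority $h-1$. As $G_i$ has no dead ends, this path continues to a cut node of $G_i$, which has rank at least $i-1$. So $u$ has rank at least $i$.

It follows that $G_{n+1}$, if defined, has no cut nodes. It has no dead ends either, so it is empty.
\end{proof}

\thmwidth*

\begin{proof}
The automaton $\A'$ guesses a run of $\A$ together with its cut nodes. Its states are triples $(z,q,c)$. Here $q$ is the current state of $\A$, $z\in W_0\cup\{\bot\}$ is the state at the last cut node, if any, and $c\in[1,k]$ is a register. The initial state is $(\bot,q_0,1)$.

At each node, $\A'$ picks a transition of $\A$. For each element $(d,c',q')$ of this transition, it lets $c''=\max(c,c')$ and has two options in direction $d$:
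\begin{itemize}
\item It may move to $(z,q',c'')$, with priority $1$.
\item If $(z,c'',q')\in E$, or if $z=\bot$ and $q'\in W_0$, it may declare a cut node and move to $(q',q',1)$, with priority $2$.
\end{itemize}
An accepting run of $\A'$ gives a run of $\A$ that follows $E$. By Lemma~\ref{lem:width}, it only remains to show that $\Lang(\A)\setminus\Lang(\A')$ is meagre.

Let $O$ be the union of the open sets $p\plug{U(u,R_\rho(u))}$, where $p$ is a non-empty promising prefix, $\rho$ is a partial run witnessing this, and $U$ is defined from $\sigma$ as in Lemma~\ref{lem:eve}. The proof of that lemma gives a run for comeagre many trees in $U(u,R_\rho(u))$. Each phase of this run comes from a round consistent with $\sigma$, and so from an edge of $E$. Attach these runs to $\rho$, and declare a cut node wherever a phase starts. This gives an accepting run of $\A'$. By (T2), and since the union is countable, $O\setminus\Lang(\A')$ is meagre.

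The boundary of the open set $O$ is nowhere dense. The complement of its closure is a countable union of sets $[p]$ with $p$ non-empty and $[p]\cap O=\emptyset$. These prefixes are not promising, so $\Lang(\A)\cap[p]$ is meagre by Lemma~\ref{lem:promising}. Hence $\Lang(\A)\setminus O$ is meagre as well.
\end{proof}

\begin{remark}
In the terminology of~\cite{IL25}, these decompositions have $n$-Strahler number $1$. The complete $n$-ary tree with $\lceil k/2\rceil$ levels is a finite universal tree for their shapes.
\end{remark}

The reduced game also yields Theorem~\ref{thm:complexity}. Although it has only $n$ positions, each round offers infinitely many moves. The appendix shows how to evaluate a round in exponential time, and proves the matching lower bound.

\section{Conclusion}

Over the binary tree, the category quantifier adds no expressive power to MSO, even relative to definable subspaces. In this respect category behaves like cardinality and unlike measure. The game that proves this also preserves the alternating index, and shows that generic accepted trees have runs of bounded width.

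Some quantitative questions remain. The automata of Theorem~\ref{thm:index} come from several subset constructions, and we do not know how small they can be made. We have also not determined the exact complexity of meagreness for alternating automata, or relative to a regular subspace.

\begin{thebibliography}{99}

\bibitem{AN01} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. Elsevier, 2001.

\bibitem{BKR10} V.~B\'ar\'any, \L.~Kaiser and A.~Rabinovich. Expressing cardinality quantifiers in monadic second-order logic over trees. \emph{Fundamenta Informaticae} 100, 2010.

\bibitem{Ber19} R.~Berthon, E.~Filiot, S.~Guha, B.~Maubert, A.~Murano, L.~Pinault, J.-F.~Raskin and S.~Rubin. Monadic second-order logic with path-measure quantifier is undecidable. arXiv:1901.04349, 2019.

\bibitem{BKS19} M.~Boja\'nczyk, E.~Kelmendi and M.~Skrzypczak. MSO$+\nabla$ is undecidable. In \emph{LICS}, 2019.

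\bibitem{BPT16} M.~Boja\'nczyk, P.~Parys and S.~Toru\'nczyk. The MSO+U theory of $(\mathbb N,<)$ is undecidable. In \emph{STACS}, 2016.

\bibitem{EJ91} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

\bibitem{HKT12} M.~Holtmann, \L.~Kaiser and W.~Thomas. Degrees of lookahead in regular infinite games. \emph{Logical Methods in Computer Science} 8(3), 2012.

\bibitem{IL25} O.~Idir and K.~Lehtinen. Using games and universal trees to characterise the nondeterministic index of tree languages. In \emph{ICALP}, 2025.

\bibitem{Kec78} A.~S.~Kechris. Forcing in analysis. In \emph{Higher Set Theory}, Lecture Notes in Mathematics 669. Springer, 1978.

\bibitem{Kec95} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KNPS26} D.~Kuperberg, D.~Niwi\'nski, P.~Parys and M.~Skrzypczak. Generalised quantifiers based on Rabin-Mostowski index. arXiv:2601.04739, 2026.

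\bibitem{Leh18} K.~Lehtinen. A modal $\mu$ perspective on solving parity games in quasi-polynomial time. In \emph{LICS}, 2018.

\bibitem{MM15} H.~Michalewski and M.~Mio. Baire category quantifier in monadic second order logic. In \emph{ICALP}, 2015.

\bibitem{MSM18} M.~Mio, M.~Skrzypczak and H.~Michalewski. Monadic second order logic with measure and category quantifiers. \emph{Logical Methods in Computer Science} 14(2:2), 2018.

\bibitem{MS95} D.~E.~Muller and P.~E.~Schupp. Simulating alternating tree automata by nondeterministic automata. \emph{Theoretical Computer Science} 141, 1995.

\bibitem{NPS23} D.~Niwi\'nski, P.~Parys and M.~Skrzypczak. The probabilistic Rabin tree theorem. In \emph{LICS}, 2023.

\bibitem{Rab69} M.~O.~Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Transactions of the AMS} 141, 1969.

\bibitem{Rab70} M.~O.~Rabin. Weakly definable relations and special automata. In \emph{Mathematical Logic and Foundations of Set Theory}. North-Holland, 1970.

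\bibitem{Sei90} H.~Seidl. Deciding equivalence of finite tree automata. \emph{SIAM Journal on Computing} 19, 1990.

\bibitem{Wal02} I.~Walukiewicz. Monadic second-order logic on tree-like structures. \emph{Theoretical Computer Science} 275, 2002.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proofs from Section~\ref{sec:index}}

\lemsimple*

\begin{proof}
For a conjunction, take the disjoint union of the automata and add one state. Its transition formulas and its port expression are the conjunctions of those of the given states.

For $\Diamond$, start from a prefix automaton with states $Z$. For $N\subseteq Z$, let $\mathrm{Next}(N,a,b)$ be the set of pairs $(N_0,N_1)$ of subsets of $Z$ such that $(\{0\}\times N_0)\cup(\{1\}\times N_1)$ satisfies $\delta(z,a,b)$ for all $z\in N$. Consider the least solution of the system
\[
Y_N=\Bigl(\bigwedge_{z\in N}\chi_z\Bigr)\ \vee\ \bigvee_{a,b}\ \bigvee_{(N_0,N_1)\in\mathrm{Next}(N,a,b)}\bigl(a\wedge{\bigcirc_0}Y_{N_0}\wedge{\bigcirc_1}Y_{N_1}\bigr),\qquad N\subseteq Z,
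\]
where the $Y_N$ are fresh variables. It is alternation-free, since these variables do not occur in the $\chi_z$.

Its component $Y_N$ is the set of nodes at which some prefix is accepted from all states of $N$. Indeed, these sets solve the system, and induction on prefixes shows that they are contained in every solution.

The new automaton has the sets $N\subseteq Z$ as states. The port expression of $N$ is the component $Y_N$ of the least solution, and the transition formulas are
\[
\delta'(N,a,b)=\bigvee_{(N_0,N_1)\in\mathrm{Next}(N,a,b)}(0,N_0)\wedge(1,N_1).
\]
We claim that it accepts $p$ from $N$ exactly when some extension of $p$ is accepted by the old automaton from all states of $N$. For the empty prefix, this is the description of $Y_N$ above. For a non-empty prefix it follows by induction, since its left and right parts can be extended independently. So if $z$ defines $P$, then $\{z\}$ defines $\Diamond P$.

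For $\Box$, define the dual of a prefix automaton as follows. Exchange $\wedge$ with $\vee$, true with false, and $\mu$ with $\nu$, and replace each letter test by the disjunction of the other letters. The modalities are self-dual, as every node has both children. Under the complemented valuation, the dual accepts exactly the prefixes that the original rejects. Dualising, applying the construction for $\Diamond$ and dualising again gives an automaton for $\Box P$ under the original valuation.
\end{proof}

\subsection{Proofs from Section~\ref{sec:width}}

\thmcomplexity*

\begin{proof}
After closing gaps between priorities, $k$ is at most linear in the size of $\A$. As there is no parameter, we identify prefixes at different nodes by translation.

\medskip\noindent\textbf{Evaluating one round.}
Let $\Phi$ now be the operator of the reduced game, and fix $X_2,\dots,X_k\subseteq Q$. Call a pair $(q',c')$ \emph{final} if $c'\geq2$ and $q'\in X_{c'}$. For a prefix $p$, let $\lambda(p)$ be the set of pairs $(q,c)$ for which some extension of $p$ has a partial run from $q$ that, with the register initialised to $c$ in~\eqref{eq:reg}, has a final pair at every port. Then $q\in\Phi(X_2,\dots,X_k)$ if and only if
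\begin{equation}\label{eq:round}
\text{there is a prefix $p$ such that $(q,1)\in\lambda(p')$ for all $p'\supseteq p$.}
\end{equation}

If $p$ has root label $b$ and left and right parts $p_0$ and $p_1$, then $\lambda(p)=f_b(\lambda(p_0),\lambda(p_1))$. Here $(q,c)\in f_b(N_0,N_1)$ means that some transition $\{(0,c_0,r_0),(1,c_1,r_1)\}$ from $q$ over $b$ satisfies $(r_d,\max(c,c_d))\in N_d$ for both $d$. The value of $\lambda$ on the empty prefix is the least set $N$ that contains the final pairs and satisfies $f_b(N,N)\subseteq N$ for all $b$. There are at most $2^{nk}$ values of $\lambda$, and we compute them all in exponential time by closing under the maps $f_b$.

Choose a value $N_*=\lambda(p_*)$ that is minimal for inclusion. Extending a prefix can only shrink its value, so all extensions of $p_*$ have value $N_*$. For a prefix $p$, let $\hat p$ be obtained by attaching $p_*$ at every port of $p$. Then all extensions of $\hat p$ have the same value as $\hat p$. The values $\lambda(\hat p)$ are exactly the elements of the closure $\mathcal N$ of $\{N_*\}$ under the maps $f_b$.

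If $p$ witnesses~\eqref{eq:round}, then $(q,1)\in\lambda(\hat p)$. Conversely, if $(q,1)\in\lambda(\hat p)$, then $\hat p$ witnesses~\eqref{eq:round}. So~\eqref{eq:round} holds exactly when some set in $\mathcal N$ contains $(q,1)$, which can be checked in exponential time.

\medskip\noindent\textbf{Upper bounds.}
Iterating~\eqref{eq:fix} computes $W_0$ with at most $(n+1)^k$ evaluations of $\Phi$. By Proposition~\ref{prop:game}, $\Lang(\A)$ is meagre if and only if $q_0\notin W_0$. By Lemma~\ref{lem:promising}, it is comeagre if and only if every prefix has a partial run from $q_0$ that reaches a state of $W_0$ at every port. This is universality of an automaton on finite trees with $n$ states, which the subset construction decides in exponential time.

\medskip\noindent\textbf{Lower bounds.}
Universality of nondeterministic automata on finite trees is \textsc{ExpTime}-hard~\cite{Sei90}. By the usual encoding, we may assume that there is a single leaf symbol $\#$ and that all other symbols are binary. Let $\mathcal C$ be such an automaton, and let $\Gamma$ be its set of symbols. An infinite $\Gamma$-tree in which every branch contains $\#$ \emph{encodes} the finite tree obtained by cutting each branch at its first $\#$.

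Let $L$ be the set of trees whose subtree at $0^i1$ encodes a tree accepted by $\mathcal C$, for every $i$. A nondeterministic B\"uchi automaton of polynomial size recognises $L$. It follows the leftmost branch with priority $2$. From each node $0^i1$ it simulates $\mathcal C$ top-down with priority $1$, and it enters an accepting sink at each accepted leaf.

If $\mathcal C$ is universal, then the condition for each $i$ defines a dense open set, so $L$ is comeagre. Otherwise, fix a finite tree rejected by $\mathcal C$. The trees that encode it at some node $0^i1$ form a dense open set disjoint from $L$, so $L$ is meagre. No set is both meagre and comeagre, and \textsc{ExpTime} is closed under complement. Hence both problems are \textsc{ExpTime}-hard.
\end{proof}

\end{document}
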